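\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cc}{C_{\mathsf{c}}}
\newcommand{\oplam}{\mbox{\Large $\curlywedge$}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{On Visible Bragg Peaks and Cut and Project Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

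\begin{abstract}
We show that the diffraction alone decides whether an ergodic Delone
set is of cut and project type. Let $V$ be the mean intensity, per unit
volume of reciprocal space, of the Bragg peaks above a threshold, in
the limit of vanishing threshold. We prove that $V$ equals the density
if and only if the set is almost surely a countable union of model sets
with measurable windows. Neither finite local complexity nor pure point
diffraction is assumed. This is the case of equality in a sum rule,
valid for all ergodic translation bounded measures on second countable
locally compact abelian groups, which identifies the missing intensity
as the squared distance to the cut and project structures. The sum rule
comes from a limit law for the Bragg intensities. As applications we
characterize single model sets, reduce the homometry problem for this
class to covariograms, and show that in every diffraction pattern the
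visible Bragg peaks are relatively dense or have density zero.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Most of what is known about the positions of the atoms in a solid has
been inferred from diffraction. For quasicrystals the standard
inference is geometric. One takes a lattice in a space of higher
dimension, keeps the points in a strip and projects them to physical
space. The resulting \textbf{cut and project sets}, or \textbf{model
sets}, go back to Meyer \cite{Mey}, and for regular windows they do
have sharp diffraction patterns \cite{Hof,Sch}. In practice the
argument is used in the opposite direction, from the pattern to the
model. We ask when this is justified.

In the mathematical description, a point set or a translation bounded
measure gives rise to an \textbf{autocorrelation} $\gamma$. Its Fourier
transform $\widehat{\gamma}$ is the \textbf{diffraction measure}. The
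atoms of $\widehat{\gamma}$ are the \textbf{Bragg peaks}, and
$I(\chi)=\widehat{\gamma}(\{\chi\})$ is the intensity at $\chi$. A peak
is \textbf{$\varepsilon$-visible} if $I(\chi)\geq\varepsilon$.

Pure point diffraction is by now well understood in terms of almost
periodicity. Weakly almost periodic measures have it, by the work of
Lenz and Strungaru \cite{LS}, and Lenz, Spindeler and Strungaru
\cite{LSS} showed that it is equivalent to mean almost periodicity. It
does not force a cut and project structure, however, as modulated
crystals \cite{LLRSS} and the Fourier quasicrystals of Kurasov and
Sarnak \cite{KuS} show. Lagarias \cite[Problem~4.10]{Lag} asked whether
it forces the Meyer property for repetitive sets of finite local
complexity, and Kellendonk and Sadun \cite{KS} gave a negative answer.
The question which pure point diffractive sets are model sets is raised
explicitly in \cite{BMRS}.

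The existing answers assume strong discreteness. Baake and Moody
\cite{BM} construct a cut and project scheme from an autocorrelation
with uniformly discrete support. The characterizations of regular model
sets by Baake, Lenz and Moody \cite{BLM} and by Lenz, Richard and
Strungaru \cite{LRS} take place within the class of Meyer sets. For sets
of finite local complexity, enough continuous eigenvalues give a
conjugacy to a Meyer system \cite{KS}. Other results require the Fourier
transform of the structure to be a measure \cite{Cor,KL,BST}, which
excludes sharp windows in Euclidean internal spaces, or the Bragg
spectrum to be discrete \cite{LO}. As for visible peaks, Strungaru
\cite{S1,S2} showed that they are relatively dense for every Meyer set.
Lenz and Strungaru \cite{LS2} showed that the peaks of intensity close
to $I(0)$ form a Meyer set in reciprocal space once they are relatively
dense.

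Our aim is a criterion that uses nothing but the Bragg intensities. Let
$\Lambda$ be an ergodic Delone set in $\RR^d$ of density $\rho$. The
mean of $\widehat{\gamma}$ over reciprocal space is always $\rho$. The
part of it that can be detected peak by peak is the \textbf{visible
intensity}
\[
V=\lim_{\varepsilon\downarrow 0}\ \limsup_{R\to\infty}\
\frac{1}{|B_R|}\sum_{k\in B_R,\ I(k)\geq\varepsilon} I(k)\,,
\]
where $B_R$ is the ball of radius $R$. The main result, Theorem
\ref{thm:delone}, is the equivalence
\[
V=\rho\quad\Longleftrightarrow\quad
\Lambda\mbox{ is almost surely a countable union of model sets}.
\]
Here the windows are measurable and the model sets move with $\Lambda$
under translation. An equivalent statement is that almost every
$\Lambda$ agrees, up to arbitrarily small density, with a finite
disjoint union of regular model sets. No cut and project scheme is
given in advance. The internal groups are produced by the proof.

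As for methods, we pass to the compact group that carries the pure point
spectrum. For a weakly almost periodic measure this is the minimal
component of the hull found in \cite{LS}. In general it is the Kronecker
factor, which Aujogue \cite{Auj} used to split off the pure point part
of a measure. The atoms then lie on a subset of this group, the
\emph{atomic surface} of crystallography. We show that visible peaks
come exactly from the flat part of this surface, that is, the part lying
in subgroups transversal to physical space. The key step turns many
additive coincidences into a locally compact group. It is a measurable
relative of the Balog--Szemer\'edi theorem \cite{BS} and of Hrushovski's
stabilizer theorem \cite{Hru}. The topology is obtained from
translations of a finite measure, as in the Mackey--Weil theorem
\cite{Mac} and in \cite{BM}. Finer locally compact topologies play a
similar role in Taylor's theory of measure algebras \cite{Tay}. None of
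these results is needed in the proofs.

The paper is organized as follows. Section \ref{sec:back} collects known
material on diffraction and on cut and project schemes. In Section
\ref{sec:fields} we express Bragg intensities as Fourier coefficients of
a finite measure on a compact group. Section \ref{sec:trans} contains
the rigidity result, Theorem \ref{thm:rigid}. In Section \ref{sec:sum}
we derive the limit law for the intensities and the sum rule, Theorem
\ref{thm:sum}. The characterization of cut and project sets and its
consequences follow in Section \ref{sec:delone}. We finish in Section
\ref{sec:wap} with weakly almost periodic measures and with diffraction
patterns for which no ergodicity is assumed.

\section{General background and notation}\label{sec:back}
Throughout, $G$ is a second countable locally compact abelian group, and
its dual $\widehat{G}$ carries the Plancherel measure. For
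$\psi\in\Cc(G)$ we put $\widetilde{\psi}(t)=\overline{\psi(-t)}$ and
$\check{\psi}(\chi)=\int\psi\chi\,dt$. We fix an even function
$\varphi\in\Cc(G)$ with $\varphi\geq0$ and $\int\varphi\,dt=1$.

\subsection{Measure systems and their diffraction}
Fix a non-empty relatively compact open set $O\subset G$. For $C>0$ let
$\cM_C$ be the set of measures $\mu$ on $G$ with $|\mu|(t+O)\leq C$ for
all $t$. It is convex, and it is compact and metrizable in the vague
topology \cite{BL}. The group acts on it by $S^t\mu=\delta_{-t}*\mu$, so
that $(S^t\mu)(\{0\})=\mu(\{t\})$.

\begin{definition}
A \textbf{measure system} consists of a standard Borel $G$-space
$\Omega$, an invariant probability measure $\PP$ on $\Omega$, and an
equivariant Borel map $x\mapsto\omega_x$ from $\Omega$ to some $\cM_C$.
It is called \textbf{ergodic} if $\PP$ is ergodic.
\end{definition}

The autocorrelation of a measure system is the positive definite measure
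\[
\gamma(f)=\int_\Omega\int_G\int_G\varphi(s)f(t-s)\,
d\overline{\omega_x}(s)\,d\omega_x(t)\,d\PP(x)\,.
\]
It depends only on the law of $\omega_x$. Its Fourier transform is
positive and translation bounded, and it is determined by
\begin{equation}\label{eq:dworkin}
\int_\Omega|\omega_x(\psi)|^2\,d\PP(x)=\gamma(\psi*\widetilde{\psi})
=\int_{\widehat{G}}|\check{\psi}|^2\,d\widehat{\gamma}\,,
\qquad\psi\in\Cc(G)\,.
\end{equation}
Moreover, $|\check{\psi}|^2\widehat{\gamma}$ is the spectral measure of
the function $x\mapsto\omega_x(\psi)$. See \cite{BL} for these facts.
From the definition we read off
\begin{equation}\label{eq:zero}
\gamma(\{0\})=\int_\Omega\sum_{t\in G}\varphi(t)\,|\omega_x(\{t\})|^2\,
d\PP(x)\,.
\end{equation}

A \textbf{mean} $M$ assigns to each translation bounded measure $\nu$ on
$\widehat{G}$ the limit of $\nu(B_n)/|B_n|$ along a free ultrafilter,
where $(B_n)$ is a van Hove sequence in $\widehat{G}$. We say that $\nu$
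has the \textbf{uniform mean} $c$ if $M(\nu)=c$ for all means. Then
$\nu(\eta B_n)/|B_n|\to c$ uniformly in $\eta\in\widehat{G}$, for every
van Hove sequence. For a function $b$ we write $M(b)$ for
$M(\sum_\chi b(\chi)\delta_\chi)$, whenever this measure is translation
bounded. The next lemma is well known, compare \cite{Hof,MoSt}.

\begin{lemma}\label{lem:wiener}
The measure $\widehat{\gamma}$ has the uniform mean $\gamma(\{0\})$.
\end{lemma}
\begin{proof}
By the van Hove property and dominated convergence, convolution with a
probability density does not change a mean. Let $\psi\in\Cc(G)$ with
$\|\psi\|_2=1$. By \eqref{eq:dworkin},
\[
\int|\check{\psi}(\chi\overline{\eta})|^2\,d\widehat{\gamma}(\chi)
=\gamma\bigl(\overline{\eta}\cdot(\psi*\widetilde{\psi})\bigr)\,.
\]
As a function of $\eta$, the left side is the convolution of
$\widehat{\gamma}$ with a probability density. The right side differs
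from $\gamma(\{0\})$ by at most
$|\gamma|\bigl((\supp\psi-\supp\psi)\setminus\{0\}\bigr)$. Now shrink
the support of $\psi$.
\end{proof}

\subsection{Cut and project schemes}
A \textbf{cut and project scheme} $(G,H,\cL)$ consists of a second
countable locally compact abelian group $H$ and a lattice
$\cL\subset G\times H$ that projects injectively to $G$ and densely to
$H$. We normalize the Haar measure on $H$ so that $\cL$ has density one.
The \textbf{torus} of the scheme is $\TT=(G\times H)/\cL$. The group $G$
acts on it by $z+t=z+[t,0]$, and $y\mapsto[0,y]$ identifies $H$ with a
subgroup of $\TT$. For $z\in\TT$ and a Borel set $W\subset H$, the
\textbf{model set} with \textbf{window} $W$ is
\[
\oplam_z(W)=\{t\in G: z+t\in W\}\,.
\]
For $z=[s,y]$ this is the translate by $-s$ of the projection of
$\cL\cap(G\times(y-W))$ to $G$. The model set is \textbf{regular} if $W$
is relatively compact and has non-empty interior and a boundary of
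measure zero. For general Borel windows see \cite{KRS}.

We use three standard facts \cite{Sch,Moo,Moo2}.
\begin{itemize}
\item[(M1)] Weil's formula gives
$\int_\TT\sum_{t\in\oplam_z(W)}\varphi(t)\,dz=|W|$.
\item[(M2)] A regular model set has density $|W|$ along every van Hove
sequence. For $g\in\Cc(H)$ the measure
$\sum_{(t,y)\in\cL}g(y)\delta_t$ has the uniform mean $\int_Hg$.
\item[(M3)] The annihilator $\cL^\perp$ defines a cut and project scheme
$(\widehat{G},\widehat{H},\cL^\perp)$. It has density one for the
Plancherel measures.
\end{itemize}

\section{Fields of measures over a compact group}\label{sec:fields}
In this section we move the problem to a compact group. Let $K$ be a
compact metrizable abelian group and let $\iota:G\to K$ be a continuous
homomorphism with dense range. We write $\theta+t$ for
$\theta+\iota(t)$, and we regard $\widehat{K}$ as a countable subgroup
of $\widehat{G}$.

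\subsection{The transversal measure}
For a Borel set $A\subset K$ put $A_\theta=\{t\in G:\theta+t\in A\}$. We
call $A$ \textbf{thin} if every $A_\theta$ is countable. Thinness is
preserved by translation, reflection, countable unions and passing to
Borel subsets. For thin $A$ let
\[
\lambda_0(A)=\int_K\sum_{t\in A_\theta}\varphi(t)\,d\theta\,.
\]
The integrand is Borel by the Lusin--Novikov theorem
\cite[Thm.~18.10]{Kec}. The set function $\lambda_0$ is countably
additive and invariant under translation and reflection. By invariance,
$\lambda_0(A)=0$ holds if and only if $A_\theta=\emptyset$ for almost
every $\theta$. For an arbitrary Borel set $A$ we define
\[
\lambda(A)=\sup\{\lambda_0(B):B\subset A\mbox{ thin},\
\lambda_0(B)<\infty\}\,.
\]
This is a Borel measure on $K$, invariant under translation and
reflection. It agrees with $\lambda_0$ on thin sets that are
$\sigma$-finite for $\lambda_0$. In general $\lambda$ is not
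$\sigma$-finite, so we apply Fubini's theorem only to its restrictions
to sets of finite measure. Norms of functions on $K$ refer to $\lambda$.

\subsection{Fields and their amplitudes}
\begin{definition}
A \textbf{field} over $K$ is a Borel map $\theta\mapsto\mu_\theta$ from
$K$ to some $\cM_C$ with $\mu_{\theta+t}=S^t\mu_\theta$ for all $\theta$
and $t$. Its \textbf{atom function} is $F(\theta)=\mu_\theta(\{0\})$.
\end{definition}

We have $F(\theta+t)=\mu_\theta(\{t\})$. Hence $F$ is a bounded Borel
function, the set $\{F\neq0\}$ is thin, and $\int|F|\,d\lambda_0<\infty$.

For a bounded Borel function $f$ on $K$, the left side of the next
equation defines a translation invariant measure on $G$. So there is a
finite complex measure $\sigma$ on $K$, the \textbf{Palm measure}, with
\begin{equation}\label{eq:palm}
\int_K\int_G\psi(t)f(\theta+t)\,d\mu_\theta(t)\,d\theta
=\int_G\psi\,dt\cdot\int_Kf\,d\sigma\,,\qquad\psi\in\Cc(G)\,.
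\end{equation}
Taking $\psi=\varphi$ gives $\sigma(B)=\int_BF\,d\lambda$ for thin $B$.
Therefore
\begin{equation}\label{eq:split}
\sigma=F\lambda+\sigma^{\mathsf c}\,,\quad\mbox{where
$|\sigma^{\mathsf c}|$ vanishes on thin sets.}
\end{equation}
The \textbf{amplitudes} of the field are
$a(\chi)=\int\overline{\chi}\,d\sigma$ for $\chi\in\widehat{K}$, and
$a(\chi)=0$ for all other $\chi\in\widehat{G}$. By \eqref{eq:palm},
\begin{equation}\label{eq:coeff}
\int_K\mu_\theta(\psi)\,\overline{\chi(\theta)}\,d\theta
=a(\chi)\,\check{\psi}(\chi)\,,\qquad\chi\in\widehat{K}\,.
\end{equation}

\begin{lemma}\label{lem:planch}
The measure $\sum_\chi|a(\chi)|^2\delta_\chi$ is translation bounded and
has the uniform mean $\|F\|_2^2$.
\end{lemma}
\begin{proof}
A field is a measure system with $\Omega=K$. By \eqref{eq:coeff},
Parseval's identity and \eqref{eq:dworkin}, its diffraction is
$\sum_\chi|a(\chi)|^2\delta_\chi$. By \eqref{eq:zero}, its
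autocorrelation has mass $\|F\|_2^2$ at the origin. Now apply Lemma
\ref{lem:wiener}.
\end{proof}

The next lemma says that visible peaks common to two fields produce
additive coincidences between their atoms.

\begin{lemma}\label{lem:energy}
Let two fields have atom functions $F,F'$ and amplitudes $a,a'$. Assume
that $M(|aa'|^2)>0$ for some mean. Then there are Borel sets
$A\subset\{F\neq0\}$, $B\subset\{F'\neq0\}$ and $D\subset K$, all of
finite $\lambda$-measure, with
\begin{equation}\label{eq:energy}
(\lambda\otimes\lambda)\{(x,y)\in A\times B:x-y\in D\}>0\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma,\sigma'$ be the Palm measures, and let $(\mu_\theta)$ be the
first field. Then $\theta\mapsto\int\mu_{\theta+y}\,d\overline{\sigma'}(y)$
is a field. Its Palm measure $\tau$ is the image of
$\sigma\otimes\overline{\sigma'}$ under $(x,y)\mapsto x-y$, so its
amplitudes are $a\overline{a'}$. By Lemma \ref{lem:planch}, its atom
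function is not zero $\lambda$-almost everywhere. Hence $\tau(D)\neq0$
for some thin set $D$ of finite measure.

It follows that $|\sigma|\otimes|\sigma'|$ charges the set
$\{(x,y):x-y\in D\}$. All sections of this set are thin. By
\eqref{eq:split}, it is therefore charged by
$|F|\lambda\otimes|F'|\lambda$. Take $A=\{|F|>1/n\}$ and
$B=\{|F'|>1/n\}$ with $n$ large.
\end{proof}

\subsection{The field of an ergodic system}\label{sec:kron}
Consider an ergodic measure system. Its eigenvalues form a countable
subgroup of $\widehat{G}$. Let $K$ be the dual of this discrete group
and let $\pi:\Omega\to K$ be the Kronecker factor map. It sends $\PP$ to
Haar measure, and $\chi\circ\pi$ spans the eigenspace of
$\chi\in\widehat{K}$. Disintegrate $\PP=\int\PP_\theta\,d\theta$ over
$\pi$ and put
\[
\mu_\theta=\int_\Omega\omega_x\,d\PP_\theta(x)\,.
\]
For each $t$, both $\pi$ and $\theta\mapsto\mu_\theta$ commute with the
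action of $t$ almost everywhere. A Borel map with this property agrees
almost everywhere with a map that is strictly equivariant on an
invariant conull Borel set \cite[Prop.~B.5]{Zim}. We pass to such
versions and put $\mu_\theta=0$ outside the conull set. This defines the
\textbf{Kronecker field}. For almost every $\theta$ its atom function
satisfies
\begin{equation}\label{eq:cond}
F(\theta+t)=\int_\Omega\omega_x(\{t\})\,d\PP_\theta(x)
\quad\mbox{for all }t\in G\,.
\end{equation}

\begin{lemma}\label{lem:kron}
\begin{itemize}
\item[(a)] We have $I(\chi)=|a(\chi)|^2$ for all $\chi\in\widehat{G}$.
\item[(b)] Let $g\in L^2(\lambda)$ be a Borel function that vanishes
outside a thin set which is $\sigma$-finite for $\lambda_0$. Then
\[
\Delta(g):=\int_\Omega\sum_{t\in G}\varphi(t)\,
\bigl|\omega_x(\{t\})-g(\pi(x)+t)\bigr|^2\,d\PP(x)
\]
satisfies $\Delta(g)=\gamma(\{0\})-\|F\|_2^2+\|F-g\|_2^2$.
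\end{itemize}
\end{lemma}
\begin{proof}
(a) The number $|\check{\psi}(\chi)|^2I(\chi)$ is the squared norm of
the projection of $x\mapsto\omega_x(\psi)$ to the eigenspace of $\chi$.
It vanishes for $\chi\notin\widehat{K}$. For $\chi\in\widehat{K}$ it
equals $|a(\chi)\check{\psi}(\chi)|^2$ by \eqref{eq:coeff}.

(b) Expand the square. The two quadratic terms give $\gamma(\{0\})$ and
$\|g\|_2^2$. In the mixed term, the countable set over which we sum
depends only on $\pi(x)$. By \eqref{eq:cond} this term equals
$-2\,\mathrm{Re}\int F\overline{g}\,d\lambda$.
\end{proof}

Thus $\Delta(g)$ is the mean square distance, per unit volume, between
the atoms of $\omega_x$ and those of the comb
$\sum_tg(\pi(x)+t)\delta_t$.

\section{Transversal subgroups}\label{sec:trans}
In this section we show that the coincidences in \eqref{eq:energy} can
only come from a cut and project scheme. The group $K$ is as at the
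beginning of Section \ref{sec:fields}.

\begin{definition}
A subgroup $H\subset K$ is \textbf{transversal} if it carries a second
countable locally compact group topology, finer than that of $K$, such
that the homomorphism $G\times H\to K$, $(t,y)\mapsto y+t$, is onto and
has a discrete kernel $\cL$.
\end{definition}

By the open mapping theorem we then have $K=(G\times H)/\cL$. The
lattice $\cL$ projects injectively to $G$ since $H\subset K$, and
densely to $H$ since $\iota(G)$ is dense. So $(G,H,\cL)$ is a cut and
project scheme with torus $K$, and $\oplam_\theta(W)=W_\theta$ for
$W\subset H$. The set $H$ is $\sigma$-compact and thin. By (M1), both
$\lambda_0$ and $\lambda$ restrict to the normalized Haar measure of
$H$.

We call transversal subgroups $H,H'$ \textbf{commensurate} if
$\lambda(H\cap H')>0$.

\begin{lemma}\label{lem:comm}
\begin{itemize}
\item[(a)] A subgroup of $K$ that contains a transversal subgroup with
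countable index is transversal.
\item[(b)] Commensurability is an equivalence relation. Countably many
commensurate transversal subgroups generate a transversal subgroup.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), declare the smaller subgroup to be open. For (b), recall that
$\lambda$ is non-zero, $\sigma$-finite and invariant on $H$ and on $H'$.
So $\lambda(H\cap H')>0$ holds if and only if $H\cap H'$ has countable
index in both groups. This gives transitivity, and the last statement
follows from (a).
\end{proof}

For a Borel set $Y$ with $0<\lambda(Y)<\infty$ we consider the sets of
almost periods
\[
\Per(Y,\delta)=\{s\in K:\lambda(Y\sd(Y+s))<\delta\lambda(Y)\}\,.
\]
They are symmetric Borel sets, and
$\Per(Y,\delta)+\Per(Y,\delta)\subset\Per(Y,2\delta)$.

\begin{lemma}\label{lem:per}
The set $\Per(Y,1/2)$ lies in $Y-Y$ and has finite measure.
\end{lemma}
\begin{proof}
For $s\in\Per(Y,1/2)$ we have
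$\lambda(Y\cap(Y+s))>\frac34\lambda(Y)$, so $s\in Y-Y$. If
$B\subset\Per(Y,1/2)$ has finite measure, then Fubini's theorem gives
\[
\tfrac34\lambda(Y)\lambda(B)\leq\int_B\lambda(Y\cap(Y+s))\,d\lambda(s)
=\int_Y\lambda(B\cap(x-Y))\,d\lambda(x)\leq\lambda(Y)^2\,.
\]
Taking the supremum over $B$ yields
$\lambda(\Per(Y,1/2))\leq\frac43\lambda(Y)$.
\end{proof}

We will use the following pigeonhole principle several times.

\begin{lemma}\label{lem:sep}
Let $\lambda(Z)<\infty$ and $\lambda(A)>0$, and let $Z_x\subset Z$, for
$x\in A$, be the sections of a Borel subset of $A\times Z$. For every
$\delta>0$ there is a Borel set $A'\subset A$ of positive measure with
$\lambda(Z_x\sd Z_{x'})<\delta$ for all $x,x'\in A'$.
\end{lemma}
\begin{proof}
The space $L^1(Z,\lambda)$ is separable, so countably many open balls of
radius $\delta/2$ cover it. Their preimages under $x\mapsto1_{Z_x}$ are
Borel sets that cover $A$. One of them has positive measure.
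\end{proof}

\begin{lemma}\label{lem:bsg}
Let $A,B,D$ have finite measure and satisfy \eqref{eq:energy}. Then
there are $x_0\in A$ and a Borel set $Y\subset B$ of positive measure
such that $(A-x_0)\cap\Per(Y,1/4)$ has positive measure.
\end{lemma}
\begin{proof}
For $x\in A$ let $R_x=\{y\in B:x-y\in D\}$. For some $c>0$, the set of
$x$ with $\lambda(R_x)>c$ has positive measure. We apply Lemma
\ref{lem:sep} twice on this set, to $R_x\subset B$ and to
$x-R_x\subset D$. This gives a subset $A'$ of positive measure with
\[
\lambda(R_x\sd R_{x'})<c/8\quad\mbox{and}\quad
\lambda\bigl((x-R_x)\sd(x'-R_{x'})\bigr)<c/8
\]
for all $x,x'\in A'$. Fix $x_0\in A'$ and put $Y=R_{x_0}$. For
$x\in A'$, the invariance of $\lambda$ gives
\begin{align*}
\lambda\bigl(Y\sd(Y+x-x_0)\bigr)&=\lambda\bigl((x-Y)\sd(x_0-Y)\bigr)\\
&\leq\lambda(Y\sd R_x)+\lambda\bigl((x-R_x)\sd(x_0-Y)\bigr)
<c/4<\lambda(Y)/4\,.
\end{align*}
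Hence $A'-x_0\subset\Per(Y,1/4)$.
\end{proof}

We now construct the internal group.

\begin{proposition}\label{prop:group}
Assume that $Q=\Per(Y,1/4)$ has positive measure. Then there is a
transversal subgroup $H$ such that every Borel subset of $Q$ of positive
measure meets some coset of $H$ in a set of positive measure.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:per} we have $\lambda(Q)<\infty$. Let $d_K$ be an
invariant metric for the topology of $K$. We define a second invariant
metric by
\[
d(s,s')=\lambda\bigl((Q+s)\sd(Q+s')\bigr)+d_K(s,s')\,.
\]
Let $U_r=\{s:d(s,0)<r\}$ and $r_0=\lambda(Q)/4$.

\emph{Step 1: Small balls have positive finite measure.} We have
$U_{2r_0}\subset\Per(Q,1/2)$, so $\lambda(U_{2r_0})<\infty$ by Lemma
\ref{lem:per}. For $x\in Q$ the set $Q+x$ lies in $\Per(Y,1/2)$, which
has finite measure. Lemma \ref{lem:sep} and the compactness of $K$
therefore give the following statement.
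\begin{itemize}
\item[$(*)$] For every $r>0$, each Borel subset of $Q$ of positive
measure contains a Borel set of positive measure and $d$-diameter less
than $r$.
\end{itemize}
In particular, $\lambda(U_r)>0$ for all $r>0$.

\emph{Step 2: The group $(K,d)$ is locally compact.} Let $r\leq r_0$.
The translates of $U_{r/2}$ by the points of an $r$-separated subset of
$U_{r_0}$ are disjoint and lie in $U_{2r_0}$. By Step 1 their number is
bounded, so $U_{r_0}$ is totally bounded.

It remains to check completeness. Let $(s_n)$ be a Cauchy sequence for
$d$. It converges to some $s$ in $d_K$, so the finite measures
$\lambda|_{Q+s_n}$ converge weakly to $\lambda|_{Q+s}$. These measures
also form a Cauchy sequence in total variation, because the first term
of $d$ is their total variation distance. Hence $d(s_n,s)\to0$.

\emph{Step 3: The subgroup $H$.} Let $H$ be generated by $U_{r_0}$, with
the metric $d$. It is open in $(K,d)$ and $\sigma$-compact. So it is
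locally compact and second countable, and its Borel sets are Borel in
$K$. By Step 1, $\lambda|_H$ is a Haar measure. A set of $d$-diameter
less than $r_0$ lies in one coset of $H$. So the statement about cosets
follows from $(*)$.

\emph{Step 4: The subgroup $H$ is transversal.} By the definition of
$\lambda$ there is a thin set $B\subset H$ with $\lambda(B)>0$. Then
$B_\theta\neq\emptyset$ on a set of $\theta$ of positive Haar measure.
So the $\sigma$-compact subgroup $H+\iota(G)$ has positive Haar measure
and is open in $K$. As it is also dense, it equals $K$.

Let $\cL$ be the kernel of $G\times H\to K$. By the open mapping
theorem, $K=(G\times H)/\cL$. The set $G\times B$ has positive Haar
measure. By Weil's formula it meets some coset of $\cL$ in a set of
positive measure with respect to the Haar measure of $\cL$. If this
coset is the fibre over $\theta$, the intersection is
$\{(-t,\theta+t):t\in B_\theta\}$, which is countable. Thus the Haar
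measure of $\cL$ has atoms, and $\cL$ is discrete.
\end{proof}

Here is the main result of this section.

\begin{theorem}\label{thm:rigid}
Let $A,B,D\subset K$ have finite measure and satisfy \eqref{eq:energy}.
\begin{itemize}
\item[(a)] There is a transversal subgroup $H$ with
$\lambda(A\cap H)>0$.
\item[(b)] If $A\subset H$ and $B\subset H'$ for transversal subgroups
$H$ and $H'$, then $H$ and $H'$ are commensurate.
\end{itemize}
\end{theorem}
\begin{proof}
Take $x_0$ and $Y$ from Lemma \ref{lem:bsg}, and put
$A''=(A-x_0)\cap\Per(Y,1/4)$.

(a) By Proposition \ref{prop:group} applied to $A''$, the set $A$ meets
a coset $x_1+H_1$ of a transversal subgroup in positive measure. The
group $H=H_1+\ZZ x_1$ is transversal by Lemma \ref{lem:comm}.

(b) We have $A''\subset A-A\subset H$. By Lemma \ref{lem:per} we also
have $A''\subset Y-Y\subset H'$. So $\lambda(H\cap H')>0$.
\end{proof}

\section{The distribution of the Bragg intensities}\label{sec:sum}
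We can now split a field into a flat part and a remainder, and show that
the remainder is invisible.

Let a field with atom function $F$ be given. Among all countable
families of transversal subgroups choose one that maximizes the integral
of $|F|$ over its union. By Lemma \ref{lem:comm} we may merge
commensurate members. This gives pairwise incommensurate transversal
subgroups $H_1,H_2,\ldots$ such that
\begin{equation}\label{eq:max}
F=0\quad\mbox{$\lambda$-almost everywhere on }
H\setminus\bigcup_jH_j\,,\mbox{ for every transversal }H\,.
\end{equation}
We put
\[
h_j=F|_{H_j}\in L^1(H_j)\cap L^\infty(H_j)\,,\qquad
F^\flat=F\cdot1_{\bigcup_jH_j}\,,
\]
and call $F^\flat$ the \textbf{flat part} of $F$. We discard the indices
with $h_j=0$, so the family may be finite or empty. Since
$\lambda(H_i\cap H_j)=0$ for $i\neq j$, we have
$\sum_j\|h_j\|_1\leq\|F\|_1$ and $\sum_j\|h_j\|_2^2=\|F^\flat\|_2^2$.

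\begin{theorem}\label{thm:law}
Let $\Phi:[0,\infty)\to\CC$ be continuous and zero near the origin. Then
the measure $\sum_\chi\Phi(|a(\chi)|^2)\,\delta_\chi$ has the uniform
mean
\[
\sum_j\int_{\widehat{H_j}}\Phi\bigl(|\widehat{h_j}(\xi)|^2\bigr)\,d\xi\,.
\]
\end{theorem}
\begin{proof}
For a Borel set $A\subset K$, the measures
$1_A(\theta+t)\,d\mu_\theta(t)$ form a field with atom function $1_AF$
and Palm measure $1_A\sigma$. Let $a_j$ be its amplitudes for $A=H_j$,
and let $a_0$ be its amplitudes for $A=K\setminus\bigcup_jH_j$. As $H_j$
is thin, \eqref{eq:split} gives $1_{H_j}\sigma=h_j\lambda$. Hence
\[
a=a_0+\sum_{j\geq1}a_j\,,\qquad
a_j(\chi)=\widehat{h_j}(\chi|_{H_j})\quad\mbox{for }j\geq1,\
\chi\in\widehat{K}\,,
\]
and $\|a_j\|_\infty\leq\|h_j\|_1$ for $j\geq1$.

Fix a mean $M$. We claim that
\begin{equation}\label{eq:null}
M(|a_0|^4)=0\quad\mbox{and}\quad M(|a_ia_j|^2)=0\quad
\mbox{for }1\leq i<j\,.
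\end{equation}
If $M(|a_0|^4)>0$, then Lemma \ref{lem:energy} and Theorem
\ref{thm:rigid}(a) contradict \eqref{eq:max}. If $M(|a_ia_j|^2)>0$, then
Lemma \ref{lem:energy} and Theorem \ref{thm:rigid}(b) show that $H_i$
and $H_j$ are commensurate. This proves the claim. If the family $(H_j)$
is empty, the theorem follows at once, since
$|\Phi(|a|^2)|\leq\mathrm{const}\cdot|a_0|^4$.

Otherwise put $\Psi(z)=\Phi(|z|^2)$, and choose $\varepsilon>0$ such
that $\Psi(z)=0$ for $|z|\leq2\varepsilon$. Let
$0<\delta\leq\varepsilon/3$, and choose $J\geq1$ with
$\sum_{j>J}\|h_j\|_1<\delta$. Let $N$ be the set of $\chi$ at which
$|a_0|>\delta$, or at which two of $|a_1|,\ldots,|a_J|$ exceed
$\delta/J$. By \eqref{eq:null} we have $M(1_N)=0$.

Let $\chi\notin N$, and let $j\leq J$ maximize $|a_j(\chi)|$. Then
$|a(\chi)-a_j(\chi)|\leq3\delta$, and $\Psi(a_i(\chi))=0$ for all other
$i\geq1$. If $|a(\chi)|<\varepsilon$, then $\Psi(a(\chi))$ and
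$\Psi(a_j(\chi))$ both vanish. Let $w$ be the modulus of continuity of
$\Psi$ on the disc of radius $\|\sigma\|$. Outside $N$ we have shown
\[
\Bigl|\Psi(a)-\sum_{i\geq1}\Psi(a_i)\Bigr|
\leq w(3\delta)\,1_{\{|a|\geq\varepsilon\}}
\leq w(3\delta)\,\varepsilon^{-2}|a|^2\,.
\]
The sum has only finitely many non-zero terms, so the left side is
bounded on $N$. We apply $M$, use Lemma \ref{lem:planch} and let
$\delta\to0$. This gives $M(\Psi(a))=\sum_{i\geq1}M(\Psi(a_i))$.

Finally, the annihilator of the lattice belonging to $H_i$ is
$\{(\chi,\chi|_{H_i}):\chi\in\widehat{K}\}$. By the Riemann--Lebesgue
lemma, $\Psi\circ\widehat{h_i}\in\Cc(\widehat{H_i})$. So (M2) and (M3)
give $M(\Psi(a_i))=\int\Psi(\widehat{h_i}(\xi))\,d\xi$.
\end{proof}

For an ergodic measure system we apply this to the Kronecker field, and
we define the visible intensity by
\[
V=\lim_{\varepsilon\downarrow0}M\bigl(I\cdot1_{\{I\geq\varepsilon\}}\bigr)\,.
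\]

\begin{theorem}[Sum rule]\label{thm:sum}
Let an ergodic measure system be given.
\begin{itemize}
\item[(a)] The Bragg part of $\widehat{\gamma}$ has the uniform mean
$\|F\|_2^2$, and
\[
V=\|F^\flat\|_2^2=\sum_j\|h_j\|_2^2\,.
\]
The same number is obtained if $M$ is replaced by the upper or the lower
limit along any van Hove sequence.
\item[(b)] Let $g\in L^2(\lambda)$ be a Borel function that vanishes
outside countably many transversal subgroups. Then
\[
\Delta(g)=\gamma(\{0\})-V+\|F^\flat-g\|_2^2\,.
\]
\end{itemize}
In particular, $\gamma(\{0\})-V$ is the minimum of $\Delta(g)$ over all
such $g$.
\end{theorem}
\begin{proof}
(a) The first statement follows from Lemmas \ref{lem:planch} and
\ref{lem:kron}(a). We bound $s\mapsto s\,1_{[\varepsilon,\infty)}(s)$
from above and below by continuous functions. By Theorem \ref{thm:law},
every mean of $I\cdot1_{\{I\geq\varepsilon\}}$ lies between
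\[
\sum_j\int_{|\widehat{h_j}|^2\geq2\varepsilon}|\widehat{h_j}|^2\,d\xi
\quad\mbox{and}\quad\sum_j\int|\widehat{h_j}|^2\,d\xi\,.
\]
Now use monotone convergence and Plancherel's theorem.

(b) By \eqref{eq:max}, the function $F-F^\flat$ is orthogonal to
$F^\flat$ and to $g$. So the claim follows from (a) and Lemma
\ref{lem:kron}(b).
\end{proof}

\begin{remark}
The total mean intensity $\gamma(\{0\})$ thus has three parts. The
diffuse background carries $\gamma(\{0\})-\|F\|_2^2$. The Bragg peaks
that fall below every threshold carry $\|F-F^\flat\|_2^2$. The visible
peaks carry $\|F^\flat\|_2^2$. If the eigenvalue group is finitely
generated, then $K$ is a Lie group, and each $H_j$ is a countable union
of parallel immersed linear subspaces. This explains the word flat.
\end{remark}

The minimum in Theorem \ref{thm:sum} is taken over schemes with torus
$K$. We finish this section by showing that other schemes give nothing
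new. A \textbf{parametrization} of an ergodic system over a cut and
project scheme is a Borel map $p:\Omega\to\TT$ that is equivariant on an
invariant conull set.

\begin{lemma}\label{lem:pull}
Let $p$ be a parametrization over $(G,H,\cL)$, and let $W\subset H$ be
Borel. Then there is a Borel set $W^K$ inside a transversal subgroup of
$K$ such that $\oplam_{p(x)}(W)=(W^K)_{\pi(x)}$ for almost every $x$.
\end{lemma}
\begin{proof}
Every character of $\TT$, composed with $p$, is an eigenfunction. So
$\widehat{\TT}\subset\widehat{K}$ as subgroups of $\widehat{G}$. By
duality there is an equivariant continuous homomorphism $q$ from $K$
onto $\TT$. The map $p-q\circ\pi$ is invariant, hence almost surely
equal to a constant $z_0$. The set $W^K=q^{-1}(W-z_0)$ satisfies the
stated identity and lies in a coset of $H'=q^{-1}(H)$.

By Lemma \ref{lem:comm}(a) it remains to show that $H'$ is transversal.
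We give it the topology of the closed subgroup
$\{(\theta,y):q(\theta)=y\}$ of $K\times H$. The map $G\times H'\to K$
is onto because $G\times H\to\TT$ is. Its kernel is mapped continuously
and injectively into $\cL$ by $(t,\theta)\mapsto(t,q(\theta))$, so it is
discrete.
\end{proof}

\section{Application to Delone sets}\label{sec:delone}
In this section all weights are equal to one. Let $\XX$ be a compact
invariant set of subsets of $G$ that are uniformly discrete with respect
to one common neighbourhood of $0$. We identify a set with its Dirac
comb. An ergodic probability measure $m$ on $\XX$ defines an ergodic
measure system, which we call a \textbf{point system}. The hull of a
Delone set with any ergodic measure is an example. By \eqref{eq:zero},
$\rho=\gamma(\{0\})$ is the density, and we assume that $\rho>0$.

Densities in $G$ are taken along a fixed tempered van Hove sequence
$(A_n)$, so that the pointwise ergodic theorem holds \cite{Lin}. In
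$\RR^d$ one can take centred balls.

\subsection{The characterization}
\begin{theorem}\label{thm:delone}
For every point system we have $V\leq\rho$, and the following
assertions are equivalent.
\begin{itemize}
\item[(i)] $V=\rho$.
\item[(ii)] There are countably many cut and project schemes, with
parametrizations $p_j$ and Borel windows $W_j$, such that almost every
$\Lambda\in\XX$ is the disjoint union of the model sets
$\oplam_{p_j(\Lambda)}(W_j)$.
\item[(iii)] For almost every $\Lambda\in\XX$ and every $\varepsilon>0$
there is a finite disjoint union $\Gamma$ of regular model sets such
that $\Lambda\sd\Gamma$ has upper density less than $\varepsilon$.
\end{itemize}
In this case the diffraction and the dynamical spectrum are pure point.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:sum} we have $\rho-V=\Delta(F^\flat)\geq0$.

(i)$\Longrightarrow$(ii): We have $\Delta(F^\flat)=0$. By invariance it
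follows that, almost surely,
\begin{equation}\label{eq:equal}
1_\Lambda(t)=F^\flat(\pi(\Lambda)+t)\quad\mbox{for all }t\in G\,.
\end{equation}
So (ii) holds with $p_j=\pi$ and
$W_j=\{y\in H_j:F(y)=1\}\setminus\bigcup_{i<j}H_i$. By \eqref{eq:equal},
$\Lambda$ is almost surely a function of $\pi(\Lambda)$. This gives the
last statement of the theorem.

(ii)$\Longrightarrow$(i): Let $g$ be the indicator function of the union
of the sets $W_j^K$ from Lemma \ref{lem:pull}. Then $\|g\|_2^2=\rho$ and
$\Delta(g)=0$. Theorem \ref{thm:sum}(b) gives $V\geq\rho$.

(i)$\Longrightarrow$(iii): Take the windows $W_j\subset H_j$ constructed
above. Their measures add up to $\rho$. A Borel set of positive finite
measure in $H_j$ can be approximated in measure by regular windows,
namely by suitable sets $\{f>c\}$ with $f\in\Cc(H_j)$. So there are $J$
and regular windows $W_j'\subset H_j$ with
\[
\lambda\Bigl(\bigcup_jW_j\sd\bigcup_{j\leq J}W_j'\Bigr)<\varepsilon\,.
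\]
Let $\Gamma$ be the union of the model sets
$\oplam_{\pi(\Lambda)}(W_j')$. These are almost surely disjoint, since
$\lambda_0(H_i\cap H_j)=0$ for $i\neq j$. The bounded function
$\Lambda\mapsto\sum_{t\in\Lambda\sd\Gamma}\varphi(t)$ has integral less
than $\varepsilon$. By the ergodic theorem this integral is almost
surely the density of $\Lambda\sd\Gamma$. Now let $\varepsilon$ run
through a null sequence.

(iii)$\Longrightarrow$(i): Choose $\Lambda_0$ that satisfies (iii) and
is generic for $m$. It has density $\rho$. Given $\varepsilon>0$, let
$\Gamma$ be as in (iii), consisting of the regular model sets
$\oplam_{z_i}(W_i)$ with tori $\TT_i$, for $i\leq k$. By (M2) and
disjointness, $\sum_i|W_i|\leq\rho+\varepsilon$. Moreover,
$\Lambda_0\cap\Gamma$ has lower density at least $\rho-\varepsilon$.

Let $\Omega=\XX\times\TT_1\times\cdots\times\TT_k$. For
$x=(\Lambda,y_1,\ldots,y_k)\in\Omega$ put
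\[
\Gamma_x=\bigcup_i\oplam_{y_i}(\overline{W_i})\,,\qquad
u(x)=\sum_{t\in\Lambda\cap\Gamma_x}\varphi(t)\,.
\]
The function $u$ is upper semicontinuous, because the sets
$\overline{W_i}$ are compact and the elements of $\XX$ have a common
separation. Let $\PP$ be a limit point of the empirical measures of
$(\Lambda_0,z_1,\ldots,z_k)$ along $(A_n)$. It is invariant, and its
marginals are $m$ and the Haar measures. Upper semicontinuity gives
$\int u\,d\PP\geq\rho-\varepsilon$. With (M1) we obtain
\[
\int_\Omega\sum_{t\in\Lambda\sd\Gamma_x}\varphi(t)\,d\PP(x)
\leq\rho+(\rho+\varepsilon)-2(\rho-\varepsilon)=3\varepsilon\,.
\]
As $m$ is ergodic, some ergodic component of $\PP$ has marginal $m$ and
satisfies the same bound. Together with $\omega_x=\delta_\Lambda$ it is
an ergodic measure system with the same diffraction as $m$. The
coordinates $y_i$ are parametrizations of this system. By Lemma
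\ref{lem:pull} and Theorem \ref{thm:sum}(b), applied to it, we get
$\rho-V\leq3\varepsilon$.
\end{proof}

\begin{remark}
(a) The windows in (ii) can be chosen compact. Up to a null set, a Borel
window is a countable disjoint union of compact sets, and null windows
almost surely give empty model sets.

(b) The theorem concerns almost every element of $\XX$, and this cannot
be improved. The set $\ZZ$ and the set $\{n+\frac1{4n}:n\neq0\}\cup\{0\}$
lie in one uniquely ergodic hull. The second set contains no subset of
positive density of any regular model set.
\end{remark}

\subsection{Consequences}
The first consequence replaces (i) by a summability condition. The value
$p=1/2$ corresponds to summable amplitudes, which is the setting of
\cite{Cor,KL}.

\begin{corollary}\label{cor:p}
Assume that a point system has pure point diffraction. Assume also that,
for some $0<p<1$ and some van Hove sequence $(B_n)$,
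\[
\liminf_n\frac1{|B_n|}\sum_{\chi\in B_n}I(\chi)^p<\infty\,.
\]
Then the assertions of Theorem \ref{thm:delone} hold.
\end{corollary}
\begin{proof}
Pass to a subsequence along which the averages are bounded by some $c$,
and let $M$ be a mean along it. Then
$M(I\cdot1_{\{I<\varepsilon\}})\leq c\,\varepsilon^{1-p}$. Hence
$V=M(\widehat{\gamma})=\rho$.
\end{proof}

Next we determine when a single scheme suffices. Finite local complexity
implies that $\gamma$ is pure point. For such sets the corollary
therefore names exactly what must be added to pure point diffraction in
order to obtain a model set.

\begin{corollary}\label{cor:single}
For a point system the following assertions are equivalent.
\begin{itemize}
\item[(i)] There are one cut and project scheme, a parametrization $p$
and a Borel window $W$ with $\Lambda=\oplam_{p(\Lambda)}(W)$ almost
surely.
\item[(ii)] Both $\gamma$ and $\widehat{\gamma}$ are pure point
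measures, and for some $\varepsilon>0$ the $\varepsilon$-visible Bragg
peaks have positive upper density.
\end{itemize}
\end{corollary}
\begin{proof}
(i)$\Longrightarrow$(ii): The set $\Lambda-\Lambda$ lies in the
projection of the lattice to $G$, which is countable. So $\gamma$ is
pure point. By Theorem \ref{thm:delone}, $\widehat{\gamma}$ is pure
point and $V=\rho>0$.

(ii)$\Longrightarrow$(i): Let $L$ be the countable group generated by
the atoms of $\gamma$. From $\gamma(G\setminus L)=0$ we get
$\Lambda-\Lambda\subset L$ almost surely. The second condition gives
$V>0$, so $h_1\neq0$. Hence, with positive probability, some
$t\in\Lambda$ satisfies $\pi(\Lambda)+t\in H_1$. This event is
invariant, so it has probability one.

The group $H=H_1+\iota(L)$ is transversal, and almost surely
$\pi(\Lambda)+t\in H$ for all $t\in\Lambda$. By \eqref{eq:cond}, $F$
vanishes almost everywhere outside $H$. Thus $F^\flat=F\cdot1_H=F$
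almost everywhere, and $V=\|F\|_2^2$. As $\widehat{\gamma}$ is pure
point, $\|F\|_2^2=\rho$. So $\Delta(F\cdot1_H)=0$, and (i) holds with
$W=\{y\in H:F(y)=1\}$.
\end{proof}

We also obtain a reduction of the inverse problem. Recall that the
covariogram of a window $W$ is $1_W*\widetilde{1_W}$.

\begin{corollary}\label{cor:homo}
Let two point systems have the same diffraction, and assume that one of
them satisfies the assertions of Theorem \ref{thm:delone}. Then so does
the other. Moreover, both can be described by the same cut and project
schemes, with windows $W_j$ and $W_j'$ that have the same covariogram
for every $j$.
\end{corollary}
\begin{proof}
The numbers $V$ and $\rho$ depend only on $\widehat{\gamma}$. Both
systems have pure point spectrum, so their eigenvalue groups are
generated by the Bragg peaks \cite{BL}. Hence they share the group $K$.
Choose pairwise incommensurate subgroups $H_j$ that satisfy
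\eqref{eq:max} for both atom functions. By \eqref{eq:equal} the Palm
measures are $\sigma=\sum_j\sigma_j$ with $\sigma_j=1_{W_j}\lambda$, and
likewise for $\sigma'$. From $|a|=|a'|$ we get
$\sigma*\widetilde{\sigma}=\sigma'*\widetilde{\sigma'}$.

For $i\neq k$, the measure $\sigma_i*\widetilde{\sigma_k}$ vanishes on
sets of finite $\lambda$-measure by Theorem \ref{thm:rigid}(b). Hence it
vanishes on $H_j$. The measure $\sigma_i*\widetilde{\sigma_i}$ is
absolutely continuous on $H_i$, so it vanishes on $H_j$ for $i\neq j$.
Therefore the restriction of $\sigma*\widetilde{\sigma}$ to $H_j$ has
the density $1_{W_j}*\widetilde{1_{W_j}}$. The same holds for $\sigma'$.
\end{proof}

The following examples show the two ways in which intensity can be
lost, and the need for infinite unions.

\begin{example}
Keep each point of a randomly translated copy of $\ZZ^d$ independently
with probability $0<r<1$. The Bragg peaks lie on $\ZZ^d$ and have
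intensity $r^2$, so $\rho=r$ and $V=r^2$. The closest comb has the
constant weight $r$. The defect $r(1-r)$ is the variance of an
occupation number.
\end{example}

\begin{example}
Let $\alpha$ be irrational and $0<\kappa<1/2$. The modulated crystal
$\{n+\kappa\sin(2\pi n\alpha):n\in\ZZ\}$ has a strongly almost periodic
Dirac comb, and hence pure point diffraction. The peak at
$k\in l\alpha+\ZZ$ has intensity $J_l(2\pi\kappa k)^2$, where $J_l$ is
the Bessel function. As $|J_l(x)|\leq|x|^{-1/3}$ for all $l$ \cite{Lan},
only finitely many peaks are $\varepsilon$-visible. So $V=0$, although
the Bragg peaks carry the whole mean intensity $\rho=1$.
\end{example}

\begin{example}
Choose $\alpha_j\in[1,2]$, for $j\geq1$, with rationally independent
reciprocals. Consider the hull of the Delone set
\[
\bigcup_{j\geq1}\alpha_j\ZZ\times(2^{j-1}+2^j\ZZ)\subset\RR^2\,.
\]
It carries the ergodic measure that comes from Haar measure on the
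product of the dyadic solenoid and the circles $\RR/\alpha_j\ZZ$. Almost
every element is a disjoint union of translated lattices, so $V=\rho$.
The horizontal offsets of these lattices are independent and uniformly
distributed. Hence almost no element lies in finitely many cosets of a
fixed countable group, and finitely many schemes do not suffice in
Theorem \ref{thm:delone}(ii).
\end{example}

\section{Weakly almost periodic measures and general diffraction
patterns}\label{sec:wap}
In this final section we remove the ergodicity assumption from the limit
law. We use the following results of Lenz and Strungaru \cite{LS}. The
hull of a weakly almost periodic measure $\mu$ is uniquely ergodic, and
its diffraction is $\sum_\chi|c_\chi(\mu)|^2\delta_\chi$, where
$c_\chi(\mu)$ are the Fourier--Bohr coefficients. So Theorems
\ref{thm:law} and \ref{thm:sum} apply to every such measure, with
$I(\chi)=|c_\chi(\mu)|^2$. Since autocorrelations are weakly almost
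periodic, this has a consequence for all diffraction patterns.

\begin{theorem}\label{thm:general}
Let $\gamma$ be any autocorrelation of any translation bounded measure
on $G$, and let $I(\chi)=\widehat{\gamma}(\{\chi\})$.
\begin{itemize}
\item[(a)] There are countably many cut and project schemes
$(G,H_j,\cL_j)$ and functions $h_j\in L^1(H_j)\cap L^\infty(H_j)$ with
the following property. For every continuous $\Phi$ that is zero near
the origin, $\sum_\chi\Phi(I(\chi))\delta_\chi$ has the uniform mean
$\sum_j\int\Phi(|\widehat{h_j}(\xi)|)\,d\xi$.
\item[(b)] Either the $\varepsilon$-visible Bragg peaks have uniform
density zero for every $\varepsilon>0$, or they are relatively dense for
all small $\varepsilon>0$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) The measure $\gamma$ is translation bounded and positive definite.
So it is weakly almost periodic, with $c_\chi(\gamma)=I(\chi)$
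\cite{MoSt}. The Bragg intensities of its hull are therefore
$I(\chi)^2$. Apply Theorem \ref{thm:law} to the Kronecker field of this
hull and to the function $s\mapsto\Phi(\sqrt{s})$.

(b) If all $h_j$ vanish, apply (a) to a function
$\Phi\geq1_{[\varepsilon,\infty)}$. Otherwise, for small $\varepsilon$,
there is a function $\Phi\geq0$ supported in $[\varepsilon,\infty)$ for
which the uniform mean in (a) is positive. Then for large $n$ every
translate of $B_n$ contains an $\varepsilon$-visible peak.
\end{proof}

\end{document}
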